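\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\fr}{\mathfrak}
\newcommand{\w}{\mathbf w}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newenvironment{result}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[The diagonal distribution by moments]
{The Diagonal Distribution for a Compact Symmetric Space,
by the Method of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a simply connected compact Lie group with an involution
$\Theta$ and fixed group $K$, and embed $U/K$ in $U$ by
$uK\mapsto uu^{-\Theta}$. Using Poisson geometry and noncompact
localization, Pickrell found the Fourier transform of the distribution
of the diagonal factor in the triangular factorization of a random
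point of the image. We give a short proof, for inner and outer $\Theta$
alike. By Schur's lemma the moments of the diagonal are normalized
traces of $\Theta$, and the moments determine the distribution. The
proof also gives the masses of the components of the generic set, and
thereby corrects a constant in the original statement.
\end{abstract}

\maketitle

\section*{\S 0. Introduction.}

Almost every element of a simply connected compact Lie group $K$ factors
in the complexification as $g=lmau$, with $l$ and $u$ lower and upper
unipotent, $m$ diagonal and unitary, and $a$ diagonal and positive. The
law of $a$ under Haar measure is given by Harish-Chandra's formula
\[
\int_K a^{-i\lambda}=\prod_{\alpha>0}
\frac{\ip{2\delta}{\alpha}}{\ip{2\delta-i\lambda}{\alpha}},\tag{0.1}
\]
where $\delta$ is half the sum of the positive roots. When
$-i\lambda=2\Lambda$ with $\Lambda$ dominant integral, the integrand is
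the squared modulus of a matrix coefficient, and (0.1) is Schur
orthogonality combined with Weyl's dimension formula.

Pickrell ([Pi], Theorem (2.2)) extended (0.1) to a simply connected
compact symmetric space $U/K$, with involution $\Theta$, invariant
probability measure $\mu$, and Cartan embedding
$\phi(uK)=uu^{-\Theta}$. A generic point of the image factors as
$g=l\w m a_\phi l^{*\Theta}$. The new factor $\w$ is a collection of
signs, and it labels the component $\Sigma_\w$ of the generic set in
which $g$ lies. The result is
\[
\int_{\Sigma_\w}a_\phi^{-i\lambda}\,d\mu=\mu(\Sigma_\w)\,
{\prod}^{\w}\frac{\ip{\delta}{\alpha}}{\ip{\delta-i\lambda}{\alpha}},
\tag{0.2}
\]
with one factor for each orbit $\{\alpha,\Theta\alpha\}$ of positive
roots which are not of compact type for $\Ad(\w)\Theta$.

One correction is built into (0.2). In [Pi] the constant in front of the
product is $1/M$, where $M$ counts the components. Taking $\lambda=0$,
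this asserts that the components have equal mass, which is false: for
$\mathbb{CP}^2$ the masses are $\frac14,\frac12,\frac14$. We prove (0.2)
for every pair $(U,\Theta)$ and every component, and we compute
$\mu(\Sigma_\w)$. (All references to [Pi] are to the arXiv version.)

The proof in [Pi] transfers the integral to a double coset space of the
noncompact dual group and computes the Jacobian. It then identifies the
density with a Liouville measure for the Evens--Lu Poisson structure
[EL], uses the properness of a momentum map, and applies the noncompact
Duistermaat--Heckman theorem of [PW]. This geometry is developed further
in [Ca] and [CP], and formulas for the diagonal in classical cases are
given in [Ha].

Our proof rests instead on the identity
\[
\int(\w a_\phi)^\Lambda\,d\mu=
\frac{\tr(\Theta|V_\Lambda)}{\dim V_\Lambda},\tag{0.3}
\]
for the irreducible representation $V_\Lambda$ with $\Theta$-fixed
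highest weight $\Lambda$. This is immediate from Schur's lemma. The
trace is computed just as one computes the dimension, and it is a sum
with one term for each $\w$. The left sides of (0.3) are all the moments
of a bounded random vector in $\mathbb R^r$, so the Weierstrass
approximation theorem finishes the proof.

The ingredients have the following history. Working notes left after the
end of the text in the arXiv source file of [Pi] propose imitating the
dimension formula proof of (0.1). They use squared moduli of matrix
coefficients, and leave open how the sum over $\w$ should arise. What
makes the idea work here is to use the matrix coefficient itself, which
is real and remembers $\w$. For positive definite matrices, the
expression of an average of products of principal minors as a normalized
character is the Gelfand--Naimark integral. Kieburg [Ki] has a version
for indefinite Hermitian matrices which records the signs of the minors,
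and this is close to the case of complex Grassmannians. The twisted Weyl
character formula goes back to Kostant [Ko] and Jantzen [J], and its
value at an involution is also known; see [BS], which credits Rohlfs and
Speh, and [KVX]. We prove the version that we need, by the Verma module
argument of Bernstein, Gelfand and Gelfand in its twisted form (compare
[FSS]).

In \S 1 we describe the factorization and the signs which label
components. The facts in that section are in \S 1 of [Pi], where they
rest partly on [Wolf]; we include short proofs. In \S 2 we state and
prove the theorem. The appendix checks the constants directly for
projective space. No result of [Pi] is used. Apart from basic structure
theory, we quote Weyl's dimension and denominator formulas ([Kn],
Chapter V), and one standard fact on Verma modules, stated where it is
used.

\medskip
\noindent Notation. We write $g^\Theta=\Theta(g)$ and
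$g^{-\Theta}=\Theta(g)^{-1}$. The complexification of $U$ is $G$, and
$g\mapsto g^*$ is the antiholomorphic antiautomorphism of $G$ which is
inversion on $U$. Real weights are identified with vectors by means of
the Killing form $\ip{\cdot}{\cdot}$, which is extended complex
bilinearly. Hermitian inner products are written $(\cdot,\cdot)$.

\section*{\S 1. Triangular Factorization and Signs.}

Let $U$ be a simply connected compact Lie group and $\Theta$ an
involution of $U$, extended holomorphically to $G$. The fixed group
$K\subset U$ is connected ([He], Chapter VII, Theorem 8.2). Write
$\fr u=\fr k\oplus i\fr p$ for the eigenspace decomposition. Define
$\phi(g)=gg^{*\Theta}$ for $g\in G$, and let $Y=\phi(U)\simeq U/K$. The
measure $\mu$ on $Y$ is the image of normalized Haar measure on $U$.

Let $T_0$ be a maximal torus of $K$. Its centralizer $T$ in $U$ is a
maximal torus ([Kn], (6.60)), with Lie algebra
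$\fr t=\fr t_0\oplus i\fr a_0$, $\fr a_0\subset\fr p$. Fix a
$\Theta$-stable triangular decomposition
\[
\fr g=\fr n^-\oplus\fr h\oplus\fr n^+,\qquad
\fr h=\fr t^{\mathbb C},\tag{1.1}
\]
with corresponding groups $N^\pm$, $H$ and $B^-=N^-H$. The
$\Theta$-fixed real weights form the space
$i\fr t_0\simeq(i\fr t_0)^*$, which contains $\delta$. An element of the
Weyl group $W$ commutes with $\Theta$ if and only if it preserves
$i\fr t_0$. So these elements form the group $W^\Theta=N_U(T_0)/T$, which
contains $W_K=N_K(T_0)/T_0$.

The involution $\Theta$ permutes the fundamental weights $\Lambda_j$.
Let $E$ be the group of those $\w\in T$ with $\w^{\Lambda_j}=\pm1$ when
$\Theta\Lambda_j=\Lambda_j$, and $\w^{\Lambda_j}=1$ otherwise. It lies
in $T_0^{(2)}=\{t\in T_0:t^2=1\}$.

\begin{result}{(1.2) Proposition}
(a) The generic set $Y\cap N^-HN^+$ is open in $Y$ and has full measure.
Each of its points factors uniquely and continuously as
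\[
g=l\w m a_\phi l^{*\Theta},\quad l\in N^-,\ \w\in E,\
m\in\exp(i\fr a_0),\ a_\phi\in\exp(i\fr t_0).\tag{1.3}
\]
Thus the generic set is the disjoint union of the open sets $\Sigma_\w$,
$\w\in E$, on which the second factor equals $\w$.

(b) Each $s\in W^\Theta$ has a representative $n\in N_U(T_0)$ with
$\phi(n)\in E$. The element $\w_s=\phi(n)$ depends only on $s$, and
$\w_s=\w_{s'}$ if and only if $sW_K=s'W_K$.

(c) For $s\in W^\Theta$, the set $\Sigma_{\w_s}$ is nonempty and
connected.
\end{result}

\begin{proof}[Proof of (1.2)]
The set $N^-HN^+$ is Zariski open in $G$ and contains $\phi(1)$, and
$\phi$ is real analytic on the connected manifold $U$. Hence the generic
set is open and has full measure. The antiautomorphism $*\Theta$ fixes
$Y$ pointwise and interchanges $N^\pm$. By uniqueness of triangular
factorization, a generic $g$ therefore equals $ldl^{*\Theta}$ with
$d=d^{*\Theta}\in H$. Since $G$ is simply connected, the coordinates
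$d^{\Lambda_j}$ identify $H$ with a product of copies of
$\mathbb C^\times$. The condition $d=d^{*\Theta}$ says that the
coordinate at a fixed $\Lambda_j$ is real, and that the coordinates at
an interchanged pair are complex conjugates. The signs of the former
give $\w$, the phases of the latter give $m$, and the moduli give
$a_\phi$. This proves (a).

If $n\in N_U(T_0)$ and $t\in T_0$, then $n^{-1}tn$ is fixed by $\Theta$,
which says that $\phi(n)$ commutes with $t$. So $\phi(n)\in T$, and
$\phi(n)=\w m$ by (a). Replacing $n$ by $tn$, $t\in T$, multiplies
$\phi(n)$ by $tt^{-\Theta}$, an arbitrary element of $\exp(i\fr a_0)$.
This leaves $\w$ unchanged and allows us to make $m=1$. Finally
$\phi(n)=\phi(n')$ if and only if $n^{-1}n'\in K$. This proves (b).

For (c) let $\w=\w_s=\phi(n)$. The group $G_0=\{g\in G:\phi(g)=1\}$
equals $K\exp\fr p$ by polar decomposition, so it is connected. Its left
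cosets are the fibers of $\phi$. Since
$\phi(H)=\exp(i\fr a_0)\exp(i\fr t_0)$, the set $\Sigma_\w$ consists of
the points of $Y$ of the form $b\w b^{*\Theta}=\phi(bn)$, $b\in B^-$.
That is, $\Sigma_\w=\phi(U\cap B^-nG_0)$. But $U\cap B^-nG_0$ is the
image of the connected set $B^-nG_0$ under the Iwasawa projection
$G=N^-\exp(i\fr t)U\to U$.
\end{proof}

\noindent\textbf{(1.4) Notation.} We put $\cW=\{\w_s:s\in W^\Theta\}$
and $M=|\cW|=|W^\Theta|/|W_K|$. Thus $M$ is the number of connected
components of $N_U(T_0)/N_K(T_0)$, a space which is finite when $\Theta$
is inner.

\section*{\S 2. Moments and the Diagonal Distribution.}

For $\w\in E$, the involution $\Theta_\w=\Ad(\w)\Theta$ preserves (1.1)
and commutes with $T_0$. Let $\Delta^{\fr k}_\w$ and $\Delta^{\fr p}_\w$
be the lists, with multiplicity, of the weights of $T_0$ on its $+1$ and
$-1$ eigenspaces in $\fr n^+$. By duality, the corresponding weights in
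$\fr n^-$ are their negatives. A positive root $\alpha=\Theta\alpha$
goes into the first list if $\Theta_\w=1$ on its root space (it is then
of \emph{compact type}), and into the second otherwise. A pair
$\alpha\ne\Theta\alpha$ contributes its common restriction
$\frac12(\alpha+\Theta\alpha)$ once to each list. Define polynomials on
$\fr t_0^{\mathbb C}$ by
\[
k_\w(x)=\prod_{\beta\in\Delta^{\fr k}_\w}\ip{x}{\beta},\qquad
p_\w(x)=\prod_{\beta\in\Delta^{\fr p}_\w}\ip{x}{\beta}.
\]
Then, with $\prod^\w$ as in (0.2),
\[
p_\w(x)={\prod}^{\w}\ip{x}{\alpha},\qquad
k_\w(x)\,p_\w(x)=\prod_{\alpha>0}\ip{x}{\alpha}.\tag{2.1}
\]
The list $\Delta^{\fr k}_1$ is a system of positive roots for $K$. Let
$\delta_K$ be half its sum, and let $q$ be the length of
$\Delta^{\fr p}_1$.

\begin{result}{(2.2) Theorem}
The connected components of the generic set are the $M$ sets
$\Sigma_\w$, $\w\in\cW$. For $\w\in\cW$ and $\lambda\in(i\fr t_0)^*$,
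\[
\int_{\Sigma_\w}a_\phi^{-i\lambda}\,d\mu
=\frac{C}{p_\w(\delta-i\lambda)}
=\mu(\Sigma_\w)\,{\prod}^{\w}
\frac{\ip{\delta}{\alpha}}{\ip{\delta-i\lambda}{\alpha}},\tag{2.3}
\]
where
\[
C=\frac{\prod_{\alpha>0}\ip{\delta}{\alpha}}{2^q\,k_1(\delta_K)},
\qquad \mu(\Sigma_\w)=\frac{C}{p_\w(\delta)}.\tag{2.4}
\]
Consequently
\[
\int_{\phi(U/K)}a_\phi^{-i\lambda}\,d\mu
=\sum_{\w\in\cW}\mu(\Sigma_\w)\,{\prod}^{\w}
\frac{\ip{\delta}{\alpha}}{\ip{\delta-i\lambda}{\alpha}}.\tag{2.5}
\]
\end{result}

In [Pi] a component may be labelled by any of its points in $T_0^{(2)}$.
Such a point has the form $\w m$, and $m^\alpha=1$ whenever
$\alpha=\Theta\alpha$. So the types of the roots, and hence the product,
do not depend on the label.

The proof uses two lemmas. In both, $\Lambda$ is a $\Theta$-fixed
dominant integral weight, $(\pi,V)$ is the irreducible unitary
representation of $U$ with highest weight $\Lambda$, extended to $G$,
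and $v$ is a unit highest weight vector. The vector $v$ is also a
highest weight vector of weight $\Lambda$ for $\pi\circ\Theta$. Hence
there is a unique involution $\theta$ of $V$ with $\theta v=v$ and
$\theta\pi(g)\theta=\pi(g^\Theta)$. For $u\in U$ it satisfies
\[
\pi(u)\,\theta\,\pi(u)^{-1}=\pi(\phi(u))\,\theta.\tag{2.6}
\]

\begin{result}{(2.7) Lemma}
Regard $\w$ and $a_\phi$ as functions on the generic set. Then
$|(\w a_\phi)^\Lambda|\le1$, and
\[
\int_Y(\w a_\phi)^\Lambda\,d\mu=\frac{\tr\theta}{\dim V}.
\]
\end{result}

\begin{proof}[Proof of (2.7)]
Factor $g=\phi(u)$ as in (1.3). Both $l^*$ and $l^{*\Theta}$ lie in
$N^+$ and so fix $v$, and $m^\Lambda=1$ because $\Lambda$ vanishes on
$\fr a_0$. By (2.6),
\[
(\w a_\phi)^\Lambda=(\pi(g)v,v)=(\pi(u)\theta\pi(u)^{-1}v,v).
\]
The bound holds because $\pi(g)$ is unitary. By Schur's lemma the
average of $\pi(u)\theta\pi(u)^{-1}$ over $U$ is a scalar, and taking
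traces shows that the scalar is $\tr\theta/\dim V$.
\end{proof}

\begin{result}{(2.8) Lemma}
\[
\tr\theta=\frac1{2^q\,k_1(\delta_K)}
\sum_{\w\in\cW}\w^\Lambda\,k_\w(\Lambda+\delta).
\]
\end{result}

\begin{proof}[Proof of (2.8)]
For $x\in i\fr t_0$ put $F(x)=\tr(\pi(e^x)\theta)$ and
\[
D_\w(x)=\prod_{\beta\in\Delta^{\fr k}_\w}2\sinh\tfrac12\ip{x}{\beta}
\prod_{\beta\in\Delta^{\fr p}_\w}2\cosh\tfrac12\ip{x}{\beta}.
\]
Then $D_1F$ is a finite linear combination of the exponentials
$e^\nu:x\mapsto e^{\ip{\nu}{x}}$. We find its exponents, then its
coefficients, and then differentiate at $0$.

\smallskip
\emph{The exponents lie in $W^\Theta(\Lambda+\delta)$.} (For inner
$\Theta$ this is part of Weyl's character formula.) Let $Z(\eta)$ be the
Verma module of highest weight $\eta$, and $L(\eta)$ its irreducible
quotient. Recall that $Z(\eta)$ has finite length, and that apart from
one copy of $L(\eta)$, its composition factors are modules $L(\nu)$ with
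$\nu<\eta$ and $\nu+\delta\in W(\eta+\delta)$ ([Hu], \S\S 1.2--1.3 and
1.10--1.11).

Let $S$ be the set of $\Theta$-fixed $\eta$ with
$\eta+\delta\in W(\Lambda+\delta)$. Since $\Lambda+\delta$ is regular
and $\Theta$-fixed, $S+\delta=W^\Theta(\Lambda+\delta)$. For $\eta\in S$,
$\Theta$ induces an involution $\theta$ of $Z(\eta)$ and of $L(\eta)$,
fixing the highest weight vector. For a $\theta$-stable subquotient $Q$
of $Z(\eta)$, let $\ch Q$ be the formal sum
$\sum_\nu\tr(\theta|Q_\nu)e^\nu$ over the $\fr t_0$-weight spaces. These
are finite dimensional because $\delta\in i\fr t_0$. Apply the
Poincar\'e--Birkhoff--Witt theorem to a basis of $\fr n^-$ consisting of
joint eigenvectors for $\fr t_0$ and $\Theta$. This gives
\[
\ch Z(\eta)=e^\eta\prod_{\beta\in\Delta^{\fr k}_1}(1-e^{-\beta})^{-1}
\prod_{\beta\in\Delta^{\fr p}_1}(1+e^{-\beta})^{-1},
\]
that is, $D_1\ch Z(\eta)=e^{\eta+\delta}$.

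Now take a maximal chain of $\theta$-stable submodules of $Z(\eta)$.
Each successive quotient has the form $Q=L+\theta L$ with $L$
irreducible. If the sum is direct, then $\ch Q=0$. Otherwise
$Q\simeq L(\nu)$, and $\theta$ preserves the highest weight line, so
$\nu\in S$ and $\ch Q=\pm\ch L(\nu)$. Thus $\ch Z(\eta)-\ch L(\eta)$ is
a linear combination of the $\ch L(\nu)$ with $\nu\in S$, $\nu<\eta$. By
induction over the finite partially ordered set $S$, each
$D_1\ch L(\eta)$ has its exponents in $S+\delta$. Since
$F=\ch L(\Lambda)$, the claim follows.

\smallskip
\emph{The coefficients.} Let $s\in W^\Theta$ and $\w=\w_s=\phi(n)$, as
in (1.2b). Since $\Ad(n)\Theta\Ad(n)^{-1}=\Theta_\w$, the map $\Ad(n)$
carries each eigenspace of $\Theta$ in $\fr g$ to the corresponding
eigenspace of $\Theta_\w$. So $s$ carries $\Delta^{\fr k}_1$ to
$\Delta^{\fr k}_\w$ and $\Delta^{\fr p}_1$ to $\Delta^{\fr p}_\w$, up to
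the signs of the individual weights. Let $\epsilon_s$ be the product of
the signs for the first list. As $\sinh$ is odd and $\cosh$ is even,
\[
k_\w(sx)=\epsilon_sk_1(x),\qquad D_\w(sx)=\epsilon_sD_1(x).\tag{2.9}
\]
Conjugating by $\pi(n)$ inside the trace and using (2.6), we get
\[
D_1(x)F(x)=\epsilon_sD_\w(y)\tr(\pi(e^y\w)\theta),\qquad y=sx.
\]
Expand the right side in exponentials of $y$. The term $e^\delta$ of
$D_\w$ and the highest weight line of $V$ together contribute
$\epsilon_s\w^\Lambda e^{\Lambda+\delta}$. Every other contribution has
an exponent whose inner product with $\delta$ is strictly smaller. This
determines the coefficient of $e^{s^{-1}(\Lambda+\delta)}$ in $D_1F$.
These exponents are distinct and there are no others, so
\[
D_1F=\sum_{s\in W^\Theta}\epsilon_s\,\w_s^\Lambda\,
e^{s^{-1}(\Lambda+\delta)}.\tag{2.10}
\]

\smallskip
\emph{Evaluation at $0$.} Let $\partial$ be the product of the
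directional derivatives along the $\beta\in\Delta^{\fr k}_1$, so that
$\partial e^\nu=k_1(\nu)e^\nu$. Apply $\partial$ to (2.10) and set
$x=0$. By (2.9) and (1.2b), the right side gives
\[
\sum_{s\in W^\Theta}\w_s^\Lambda\,k_{\w_s}(\Lambda+\delta)
=|W_K|\sum_{\w\in\cW}\w^\Lambda\,k_\w(\Lambda+\delta).
\]
On the left, the product of the hyperbolic sines vanishes at $0$ to an
order equal to the order of $\partial$, so all the derivatives must fall
on it. By Weyl's denominator formula for $K$, this product is
$\sum_{s\in W_K}\det(s)e^{s\delta_K}$, and
$k_1(s\delta_K)=\det(s)k_1(\delta_K)$ for $s\in W_K$. The remaining
factors have the value $2^qF(0)$ at $0$. So the left side gives
$|W_K|\,k_1(\delta_K)\,2^q\tr\theta$.
\end{proof}

\begin{proof}[Proof of (2.2)]
By Weyl's dimension formula and (2.1), for every $\w\in E$,
\[
\dim V=\prod_{\alpha>0}
\frac{\ip{\Lambda+\delta}{\alpha}}{\ip{\delta}{\alpha}}
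=\frac{k_\w(\Lambda+\delta)\,p_\w(\Lambda+\delta)}
{\prod_{\alpha>0}\ip{\delta}{\alpha}}.
\]
So the two lemmas give, for all $\Theta$-fixed dominant integral
$\Lambda$,
\[
\int_Y(\w a_\phi)^\Lambda\,d\mu
=\sum_{\w\in\cW}\frac{C\,\w^\Lambda}{p_\w(\delta+\Lambda)}.\tag{2.11}
\]

We can write down a measure with these moments. For $\w\in\cW$, let
$\rho_\w$ be the image of the finite measure
$C\prod_{\beta\in\Delta^{\fr p}_\w}e^{-t_\beta\ip{\delta}{\beta}}dt_\beta$,
$t_\beta>0$, under the map $(t_\beta)\mapsto a=\exp(-\sum t_\beta\beta)$
to $\exp(i\fr t_0)$. Then
\[
\int a^\xi\,d\rho_\w
=C\prod_{\beta\in\Delta^{\fr p}_\w}\int_0^\infty
e^{-t\ip{\delta+\xi}{\beta}}\,dt
=\frac{C}{p_\w(\delta+\xi)}\tag{2.12}
\]
for every $\xi\in\fr t_0^{\mathbb C}$ such that all the
$\ip{\delta+\xi}{\beta}$ have positive real part. Let $\rho$ be the
measure on $E\times\exp(i\fr t_0)$ which equals $\rho_\w$ over
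$\w\in\cW$, and zero over the rest of $E$. Let $\rho'$ be the image of
$\mu$ under $g\mapsto(\w,a_\phi)$. We claim that $\rho'=\rho$.

Let $\omega_1,\dots,\omega_r$ be the sums of the fundamental weights
over the $\Theta$-orbits. They form a basis of $i\fr t_0$. The real
coordinates $z_j=(\w a)^{\omega_j}$ identify $E\times\exp(i\fr t_0)$
with a union of open orthants in $\mathbb R^r$: the signs determine $\w$
and the moduli determine $a$. The monomials in the $z_j$ are the
functions $(\w a)^\Lambda$ with $\Lambda$ as in (2.11). Both measures
are carried by $[-1,1]^r$. For $\rho'$ this follows from (2.7), and for
$\rho$ from $\ip{\omega_j}{\beta}\ge0$. By (2.11) and (2.12) they give
the same integral to every monomial. Polynomials are dense in the
continuous functions on the cube, so $\rho'=\rho$.

Restricting this equality to one $\w\in\cW$, and taking $\xi=-i\lambda$
and $\xi=0$ in (2.12), we obtain (2.3) and (2.4). If $\w\notin\cW$, then
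$\Sigma_\w$ is an open subset of $Y$ of measure zero, so it is empty.
Together with (1.2a) and (1.2c), this gives the statement about
components, and (2.5).
\end{proof}

\noindent\textbf{Remarks (2.13).} (a) The proof describes the law
itself. Conditioned on $\Sigma_\w$, the vector $-\log a_\phi$ is
distributed as $\sum t_\beta\beta$, $\beta\in\Delta^{\fr p}_\w$, where
the $t_\beta$ are independent exponential variables with rates
$\ip{\delta}{\beta}$.

(b) The masses $\mu(\Sigma_\w)$ have average $1/M$. By (2.4) they all
equal $1/M$, as in [Pi], exactly when $p_\w(\delta)$ is independent of
$\w\in\cW$. This includes the group case, where $M=1$ and (2.3) becomes
(0.1). In general, formulas (2.3) and (2.4) of [Pi] hold as printed for
the measure obtained by rescaling $\mu$ to have mass $1/M$ on each
component. The translation by $\w$ used in (2.5) of [Pi] does not
compare the masses. It matches $\Sigma_\w$ with the component of the
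identity for the involution $\Theta_\w$, whose Cartan image $\w Y$ may
differ from $Y$.

\section*{Appendix. The Case of Projective Space.}

This appendix confirms the corrected constants by a calculation which is
independent of \S 2. Let $U=SU(n+1)$, with the usual triangular
decomposition, and let $\Theta$ be conjugation by
$J=\mathrm{diag}(-1,1,\dots,1)$. Then $U/K=\mathbb{CP}^n$ and $M=n+1$.
If $\zeta$ is the first column of $u$, then $\phi(u)=(1-2\zeta\zeta^*)J$.
The leading principal minors of this matrix are
\[
z_k=(\w a_\phi)^{\Lambda_k}=2(|\zeta_1|^2+\dots+|\zeta_k|^2)-1,
\qquad 1\le k\le n.\tag{A.1}
\]
The vector $(|\zeta_i|^2)$ is uniformly distributed on the standard
simplex. Hence $z_1\le\dots\le z_n$ are distributed as $n$ independent
uniform points of $[-1,1]$, listed in increasing order. The component on
which exactly $j$ minors are negative therefore has mass
\[
2^{-n}\binom nj,\qquad 0\le j\le n.\tag{A.2}
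\]
These masses are not all equal once $n\ge2$.

To compare with (2.4), rescale the form so that
$\ip{\alpha}{\alpha}=2$, which does not change $C/p_\w(\delta)$. For the
$j$th component, $\w J$ has a single entry $-1$, in position $j+1$. The
noncompact positive roots then have heights $1,\dots,j$ and
$1,\dots,n-j$. So $p_\w(\delta)=j!\,(n-j)!$, while $C=n!/2^n$, in
agreement with (A.2).

The correction also affects the summed formula. Take $n=3$ and
$-i\lambda=\tau\Lambda_1$. The four products in (2.5) are
\[
\frac6{(1+\tau)(2+\tau)(3+\tau)},\qquad\frac1{1+\tau},\qquad
\frac2{2+\tau},\qquad\frac3{3+\tau}.
\]
These and the integral $\int|z_1|^\tau d\mu$ are holomorphic for
$\mathrm{Re}\,\tau>-1$, so an identity between them for real $\lambda$
persists at $\tau=2$. There the integral is
$\frac38\int_{-1}^1z^2(1-z)^2dz=\frac25$. The weights
$\frac18,\frac38,\frac38,\frac18$ give $\frac25$, whereas equal weights
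$\frac14$ give $\frac{23}{60}$.

\end{document}
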